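# A sharp algebraic Yuzvinski formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebraic Yuzvinski formula says that the trajectories $F+\phi F+\dots+\phi^{n-1}F$ of an endomorphism $\phi$ of $\mathbb Q^N$ have $M^{n+o(n)}$ elements when the finite set $F$ is large enough. Here $M$ is the Mahler measure of $\phi$. We prove that the exact order of growth is $n^\kappa M^n$, with an explicit exponent $\kappa$. If $\phi$ has a cyclic vector, a set $F$ of only $\lfloor 4M\rfloor$ elements has this growth, whatever the dimension, while at least $M$ elements are necessary. We prove the corresponding bound for entropy over every countable left-orderable amenable group. This also sharpens the formulas of Lind–Schmidt–Ward and Li–Thom.

## 1. Introduction

The Mahler measure of $f=a\prod_i(X-\lambda_i)\in\mathbb Z[X]$ is $M(f)=|a|\prod_i\max(1,|\lambda_i|)$. For an endomorphism $\phi$ of $\mathbb Q^N$, let $M(\phi)$ be the Mahler measure of the primitive integer multiple of its characteristic polynomial. For finite nonempty $F\subset\mathbb Q^N$ put
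$$T_n(\phi,F)=F+\phi F+\dots+\phi^{n-1}F,\qquad H(\phi,F)=\lim_{n\to\infty}\tfrac1n\log|T_n(\phi,F)|.$$
The algebraic entropy is $h(\phi)=\sup_F H(\phi,F)$. We say that $F$ *attains the entropy* if $H(\phi,F)=h(\phi)$. Since $H(\phi,F)\le\log|F|$, such a set has at least $e^{h(\phi)}$ elements.

We write $D_m=\{0,1,\dots,m-1\}$. The notation $x_n\asymp y_n$ means that $x_n/y_n$ lies between two positive constants independent of $n$.

### Previous results

Giordano Bruno and Virili [GV] proved that $h(\phi)=\log M(\phi)$. This is the algebraic counterpart of Yuzvinski's formula for solenoids, to which it is related by Peters' duality theorem [Pe]. They also showed that the entropy is attained on a grid of $(2m+1)^N$ points, where $m$ depends on the matrix of $\phi$. Submultiplicativity and a classical volume or separation argument (compare [Ga]) then give, for large $F$,
$$M(\phi)^n\le |T_n(\phi,F)|\le Cn^{C}M(\phi)^n .$$

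The entropy formula has been extended to $\mathbb Z^k$-actions by Lind, Schmidt and Ward [LSW], and to amenable groups by Li and Thom [LT]. These theorems compute the supremum over all finite sets. They do not bound the size of a set attaining it.

The best results I know that are uniform in the dimension are due to Breuillard and Varjú [BV, Theorem 5 and Remark 6]. Let $\lambda$ be an algebraic number of Mahler measure $M$.

- The number of sums $\sum_{j<n}a_j\lambda^j$ with $a_j\in\{0,1\}$ has exponential growth rate at least $\min(2,M)^c$. Here $c>0$ is absolute, and numerically one can take $c=0.44$.
- For each $\varepsilon>0$, some fixed finite digit set gives growth rate at least $\min(2,M)^{1-\varepsilon}$ for all algebraic units $\lambda$.

Exact equality with $M$, using two digits, was known for Pisot and Salem numbers in $(1,2)$, by work of Lalley and Mercat; see [BV, §1].

### New results

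Define
$$\kappa(\phi)=\sum\binom{b+1}{2},$$
where the sum is over the complex Jordan blocks of $\phi$ whose eigenvalue has modulus $1$, and $b$ is the size of the block.

Choose a decomposition $\mathbb Q^N=\bigoplus_{i=1}^r\mathbb Q[\phi]v_i$ into nonzero cyclic subspaces. Let $f_i\in\mathbb Z[X]$ be the primitive minimal polynomial of $v_i$, and put
$$F_\phi=D_{\lfloor4M(f_1)\rfloor}v_1+\dots+D_{\lfloor4M(f_r)\rfloor}v_r .$$
By Gauss's lemma $M(\phi)=\prod_i M(f_i)$, so $|F_\phi|\le4^rM(\phi)$.

**Theorem 1.** *For every finite $F\subset\mathbb Q^N$ we have $|T_n(\phi,F)|=O(n^{\kappa(\phi)}M(\phi)^n)$. For every finite $F\supseteq F_\phi$,*
$$|T_n(\phi,F)|\asymp n^{\kappa(\phi)}M(\phi)^n .$$

This contains the main theorem of [GV], which we do not use. One can take $r=1$ whenever $\phi$ has a cyclic vector, for instance when its eigenvalues are distinct. The size of $F_\phi$ is then optimal up to the factor $4$.

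In the cyclic case we also obtain an asymptotic formula. Let $f\in\mathbb Z[X]$ have degree $d\ge1$. Let $\nu_n(f,m)$ be the number of classes modulo $f\mathbb Z[X]$ represented by polynomials of degree $<n$ with coefficients in $D_m$. Put $\kappa(f)=\sum\binom{b_\lambda+1}2$, summed over the distinct roots $\lambda$ of modulus $1$, where $b_\lambda$ is the multiplicity.

**Theorem 2.**

1. *For each fixed $m\ge\lfloor4M(f)\rfloor$, we have $\nu_n(f,m)\asymp n^{\kappa(f)}M(f)^n$.*
2. *There is $c(f)>0$ such that $\nu_n(f,m)\sim c(f)\,m^d\,n^{\kappa(f)}M(f)^n$ as $\min(m,n)\to\infty$.*

Thus the seven digits $0,\dots,6$ give growth rate exactly $M$ for every algebraic number with $M<2$, with no loss of $\varepsilon$ as in [BV]. For Lehmer's number $\lambda=1.176\ldots$, four digits give $\asymp n^8\lambda^n$ distinct sums.

Now let $\Gamma$ be a countable amenable group. Fix a right Følner sequence $(S_k)$, so that $|S_ks\,\triangle\,S_k|=o(|S_k|)$ for all $s\in\Gamma$. For a left $\mathbb Z\Gamma$-module $A$ and finite nonempty sets $F\subseteq A$ and $S\subseteq\Gamma$, put
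$$T_S(F)=\sum_{s\in S}sF,\qquad H(F)=\lim_k\frac{\log|T_{S_k}(F)|}{|S_k|},\qquad h(A)=\sup_FH(F).$$
The limit exists by the Ornstein–Weiss lemma. For countable $A$, the number $h(A)$ equals the topological entropy of the dual action [KL, Theorem 13.41].

Suppose that $\Gamma$ has a total order invariant under left multiplication. For a nonzero left ideal $I\subseteq\mathbb Z\Gamma$, let $I_<$ be the set of its elements supported in $\{s:s<1\}$. Define
$$g(I)=\inf\{\operatorname{dist}_{\ell^2}(x,\operatorname{span}_{\mathbb R}I_<):\ x\in I\setminus\{0\},\ \max\operatorname{supp}x=1\}.$$
Then $1\le g(I)<\infty$.

**Theorem 3.** *Let $\Gamma$ be a countable left-ordered amenable group, let $A=\mathbb Z\Gamma/I$ with $I\neq0$, and let $v=1+I$.*

1. *We have $h(A)=\log g(I)$.*
2. *If $m\ge\lfloor4e^{h(A)}\rfloor$, then $H(D_mv)=h(A)$. Moreover, $|T_U(D_mv)|\ge e^{h(A)|U|}$ for every finite nonempty $U\subseteq\Gamma$.*
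3. *Every $\mathbb Z\Gamma$-module with $r$ generators and finite entropy $h$ attains its entropy on a set of at most $4^re^h$ elements.*

For $I=\mathbb Z\Gamma f$ with $f\ne0$, the number $e^{h(A)}$ is the Fuglede–Kadison determinant $\det f$ [LT]. For $\Gamma=\mathbb Z^k$ it is the multivariable Mahler measure [LSW]. So $\lfloor4\det f\rfloor$ digits attain the entropy, and at least $\det f$ are needed.

Finally, the dependence on $r$ cannot be removed without settling Lehmer's problem.

**Corollary 4.** *The following are equivalent.*

(a) *There is $\delta>0$ such that no integer polynomial has Mahler measure in $(1,1+\delta)$.*

(b) *There is $C$ such that every endomorphism $\phi$ of every $\mathbb Q^N$ attains its entropy on a set of at most $M(\phi)^C$ elements.*

(c) *There is $k$ such that every such $\phi$ with $M(\phi)\le2$ attains its entropy on a set of at most $k$ elements.*

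### Method and credit

Instead of the $p$-adic embeddings of [GV], we use the lattice of relations among digit strings of length $n$. By Szegő's theorem, all but boundedly many of its Gram–Schmidt lengths are close to $M$. We then need a covering bound in the maximum norm that is independent of $n$. The Gaussian covering bounds of [BS, LRR] lose a factor $\sqrt{\log n}$ here.

The bound in Section 2 combines the induction of Banaszczyk and Szarek [BS] with the idea behind the proof of the Komlós conjecture by Guo, Fang and Lu [GFL]: symmetrize, then use convexity of an eigenvalue along parallel sections. See [Ba, AS] for reworkings of that proof, and [SV] for the cosine test function. I claim no novelty for this method. A full proof is included because we need Gram–Schmidt lengths, lattices of any rank, and a constant below $4$. To my knowledge, Theorems 1–3 and Corollary 4 are new.

## 2. Covering by cubes

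The *Gram–Schmidt lengths* of linearly independent vectors $b_1,\dots,b_k$ are the Euclidean distances
$$\ell_j=\operatorname{dist}(b_j,\operatorname{span}(b_1,\dots,b_{j-1})).$$
Let $-\alpha=-1.01879\ldots$ be the largest zero of the derivative of the Airy function $\mathrm{Ai}$. Set
$$\tau=2(\alpha/3)^{3/2}=0.39580\ldots,\qquad \gamma=\frac{\pi}{2\tau}<3.97 .$$

**Proposition 2.1.** *Let $\Lambda\subset\mathbb R^n$ be a lattice of any rank, with real span $W$. If $\Lambda$ has a basis whose Gram–Schmidt lengths are all at most $\ell$, where $\ell>0$, then*
$$W\subseteq\Lambda+(-\gamma\ell/2,\gamma\ell/2)^n .$$

For a nonempty bounded open convex set $K$ in a Euclidean space and a positive definite operator $B$, put
$$\mu_B(K)=\inf_{0\ne\psi\in C_c^\infty(K)}\frac{\int\langle B\nabla\psi,\nabla\psi\rangle}{\int\psi^2}.$$
This is the first Dirichlet eigenvalue of $B^{-1/2}K$. It does not increase when $K$ is enlarged, and test functions in $H_0^1(K)$ may be used. We need three classical facts.

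**(F1)** The first Dirichlet eigenvalue is convex under Minkowski combinations of convex sets [BL, §6]. Hence, for $0\le t\le1$,
$$\mu_B((1-t)K+tL)\le(1-t)\mu_B(K)+t\mu_B(L).$$

**(F2)** Steiner symmetrization does not increase the first Dirichlet eigenvalue [PS]. Let $K^*$ be the symmetral of $K\subset E'\oplus\mathbb R$ in the last coordinate. This symmetrization commutes with $B^{-1/2}\oplus s^{-1/2}$, so $\mu_{B\oplus s}(K^*)\le\mu_{B\oplus s}(K)$ for $s>0$.

**(F3)** The operator $-d^2/dt^2+|t|$ on $\mathbb R$ has lowest eigenvalue $\alpha$, with positive eigenfunction $\mathrm{Ai}(|t|-\alpha)$. By scaling, for $s>0$, $\beta\ge0$ and $\psi\in C_c^\infty(\mathbb R)$,
$$\int\big(s\psi'^2+\beta|t|\psi^2\big)\ge\alpha s^{1/3}\beta^{2/3}\int\psi^2 .$$

Call $K$ *wide* if $\mu_B(K)\le\operatorname{tr}B$ for every positive definite $B$. In dimension zero we declare $\{0\}$ to be wide.

**Lemma 2.2.** *Let $Q=(-\pi/2,\pi/2)^n$. For every subspace $W\subseteq\mathbb R^n$, the set $Q\cap W$ is wide in $W$.*

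*Proof.* The function $\psi=\prod_i\cos x_i\in H^1_0(Q)$ satisfies $\int\partial_i\psi\,\partial_j\psi=\delta_{ij}\int\psi^2$. So $Q$ is wide.

Assume $W\ne0$, and let $B$ be positive definite on $W$. For $y\in W^\perp$ put $Q_y=\{x\in W:x+y\in Q\}$. Then $Q_{-y}=-Q_y$ and $\frac12(Q_y+Q_{-y})\subseteq Q_0$. By (F1), $\mu_B(Q_0)\le\mu_B(Q_y)$ whenever $Q_y$ is nonempty. Apply this to the slices of a test function on $Q$ and integrate over $y$. For every $s>0$ we obtain
$$\mu_B(Q_0)\le\mu_{B\oplus s\,\mathrm{Id}}(Q)\le\operatorname{tr}B+sn .$$
Let $s\to0$. ∎

**Lemma 2.3.** *Let $K\subset E'\oplus\mathbb R$ be wide. For $y\in E'$, let $w(y)$ be the length of the interval $\{t:(y,t)\in K\}$. Then $\{y:w(y)>2\tau\}$ is wide in $E'$.*

*Proof.* The function $w$ is concave, and so continuous, on the open convex projection of $K$. For $t\ge0$, the set $K_t=\{y:w(y)>2t\}$ is therefore open and convex. It is nonempty exactly when $t<t_0:=\frac12\sup w$.

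Fix a positive definite $B$ on $E'$. Wirtinger's inequality on each chord gives
$$s\pi^2/(2t_0)^2\le\mu_{B\oplus s}(K)\le\operatorname{tr}B+s .$$
Letting $s\to\infty$ shows that $t_0\ge\pi/2>\tau$. Thus $K_\tau$ is nonempty, which settles the case $E'=0$.

Otherwise put $V(t)=\mu_B(K_t)$ for $0\le t<t_0$. This function is nondecreasing. It is convex by (F1) and the concavity of $w$. Hence there is $\beta\ge0$ such that $V(t)\ge V(\tau)+\beta(t-\tau)$ on $[0,t_0)$.

The section of $K^*$ at height $t$ is $K_{|t|}$. So for $\psi\in C_c^\infty(K^*)$ with $\int\psi^2=1$, Fubini's theorem and (F3) give
$$\begin{aligned}
\int\big(\langle B\nabla_y\psi,\nabla_y\psi\rangle+s(\partial_t\psi)^2\big)
&\ge\int\big(V(|t|)\psi^2+s(\partial_t\psi)^2\big)\\
&\ge V(\tau)-\beta\tau+\alpha s^{1/3}\beta^{2/3}.
\end{aligned}$$
By (F2) and the wideness of $K$,
$$V(\tau)\le\operatorname{tr}B+s+\beta\tau-\alpha s^{1/3}\beta^{2/3}\qquad\text{for all }s>0 .$$
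If $\beta=0$, let $s\to0$. If $\beta>0$, take $s=\beta\tau/2$, for which $\alpha s^{1/3}\beta^{2/3}=3\beta\tau/2$. In both cases $V(\tau)\le\operatorname{tr}B$. ∎

*Proof of Proposition 2.1.* Rescale so that $\ell=2\tau$; then $\gamma\ell/2=\pi/2$. By Lemma 2.2 it suffices to show that $W=\Lambda+K$ for every wide $K\subset W$. We use induction on the rank $k$, the case $k=0$ being trivial.

Write $W=E'\oplus\mathbb Rb_1$ orthogonally. The projections of $b_2,\dots,b_k$ to $E'$ have Gram–Schmidt lengths $\ell_2,\dots,\ell_k$. By Lemma 2.3 and induction, any $x\in W$ has a translate by $\Lambda$ whose projection lies in $K_\tau$. The chord of $K$ over that projection has length greater than $2\tau\ge\|b_1\|_2$. Adding a suitable integer multiple of $b_1$ therefore moves the translate into $K$. ∎

## 3. Digit vectors modulo a lattice

In this section $\Lambda\subseteq\mathbb Z^n$ is a lattice with basis $b_1,\dots,b_{n-d}$ and real span $W$. Let $\nu(\Lambda,m)$ be the number of cosets of $\Lambda$ that meet $D_m^n$. Give $\mathbb R^n/\Lambda$ the measure induced by Lebesgue measure, and put
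$$\Delta(\Lambda)=\operatorname{vol}\big(([0,1]^n+W)/\Lambda\big)=\det\Lambda\cdot\operatorname{vol}_d\big(P[0,1]^n\big).$$
Here $P$ is the orthogonal projection onto $W^\perp$, and $\det\Lambda=\prod_j\ell_j$. Replacing $[0,1]^n$ by an axis-parallel cube of side $t$ multiplies the volume by $t^d$.

The volume of the zonotope $P[0,1]^n$ is a sum of $\binom nd$ absolute determinants of projected unit vectors, each at most $1$. Hence
$$\Delta(\Lambda)\le\binom nd\det\Lambda. \tag{1}$$

The cubes $x+[0,1)^n$, for $x\in\mathbb Z^n/\Lambda$, tile $\mathbb R^n/\Lambda$ and have volume $1$. So $\nu(\Lambda,m)$ is exactly the volume of the image of $[0,m]^n$ in $\mathbb R^n/\Lambda$. In particular,
$$\nu(\Lambda,m)\le m^d\Delta(\Lambda). \tag{2}$$
If all Gram–Schmidt lengths are at most $\ell$ and $m>4\ell$, Proposition 2.1 gives $[2\ell,m-2\ell]^n+W\subseteq[0,m]^n+\Lambda$. In that case
$$\nu(\Lambda,m)\ge(m-4\ell)^d\Delta(\Lambda). \tag{3}$$

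The next lemma allows a few long Gram–Schmidt vectors.

**Lemma 3.1.** *Let $m,R,q$ be positive integers. Suppose that $\|b_j\|_1\le R$ for all $j$, and that at most $J$ of the Gram–Schmidt lengths exceed $(m+1)/4$. There are constants $C_1=C_1(R)$ and $C_2=C_2(R,q)$ such that:*

(a) *$\nu(\Lambda,m)\ge C_1^{-(d+J)}\Delta(\Lambda)$;*

(b) *$D_q^n\subseteq Z+D_m^n+\Lambda$ for some $Z\subset\mathbb Z^n$ with $|Z|\le C_2^{\,d+J}$.*

*Proof.* Put $\varepsilon=1/200$, so that $\gamma(m+1)/8+\varepsilon<(m+1)/2$. We first find $Z_0\subset\mathbb Z^n$ such that
$$\mathbb Z^n\cap([-\varepsilon,\varepsilon]^n+W)\subseteq Z_0+D_m^n+\Lambda,\qquad |Z_0|\le(2R)^J2^{RJ+d}. \tag{4}$$

Divide by $2R$ each $b_j$ for which $\ell_j>(m+1)/4$. Its Gram–Schmidt length becomes at most $1/2$, and the other lengths are unchanged. All lengths are now at most $(m+1)/4$. The new lattice is $\Lambda+\Theta$, where $\Theta$ consists of the combinations of the divided vectors with coefficients in $D_{2R}$. Thus $|\Theta|\le(2R)^J$. Each $b_j$ has at most $R$ nonzero coordinates, so each $\theta\in\Theta$ has at most $RJ$.

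Let $c=\frac{m-1}2(1,\dots,1)$. Some $d$ coordinate vectors span a complement of $W$. We can therefore write $c=w_0+c'$, where $w_0\in W$ and $c'$ has at most $d$ nonzero coordinates.

Let $x=y+w\in\mathbb Z^n$, with $\|y\|_\infty\le\varepsilon$ and $w\in W$. By Proposition 2.1,
$$w-w_0=b+\theta+z,\qquad b\in\Lambda,\quad\theta\in\Theta,\quad\|z\|_\infty<\gamma(m+1)/8 .$$
Therefore
$$x-b=(\theta-c')+(c+y+z)\in(\theta-c')+(-1,m)^n .$$
In a coordinate where $\theta-c'$ vanishes, the entry of $x-b$ is an integer in $(-1,m)$, so it lies in $D_m$. There are at most $RJ+d$ other coordinates. In each of them the entry lies in an open interval of length $m+1$ that depends only on $\theta$. The integers in that interval are covered by two integer translates of $D_m$. This proves (4).

(a) Count the points of $\mathbb Z^n/\Lambda$ that lie in $(t+[0,\varepsilon]^n+W)/\Lambda$. The mean of this count over $t\in[0,1)^n$ is $\varepsilon^d\Delta(\Lambda)$. Choose $t$ for which the count is at least the mean, and subtract one of the counted points from all of them. This shows that the left side of (4) contains at least $\varepsilon^d\Delta(\Lambda)$ cosets of $\Lambda$. Hence $\varepsilon^d\Delta(\Lambda)\le|Z_0|\,\nu(\Lambda,m)$.

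(b) Give the $d$-dimensional space $\mathbb R^n/W$ the quotient of the maximum norm. Choose a maximal subset $Z_1\subseteq D_q^n$ whose images are pairwise more than $\varepsilon$ apart. Comparing volumes of balls gives $|Z_1|\le(1+2q/\varepsilon)^d$. By maximality, each element of $D_q^n$ differs from an element of $Z_1$ by a vector in the left side of (4). Take $Z=Z_1+Z_0$. ∎

## 4. Proofs of Theorems 1 and 2

Let $f\in\mathbb Z[X]$ have degree $d\ge1$ and leading coefficient $a$. For $n>d$, identify $\mathbb R^n$ with the real polynomials of degree $<n$. The lattice $\Lambda_n=f\mathbb Z[X]\cap\mathbb Z^n$ has basis $f,Xf,\dots,X^{n-d-1}f$, and $\nu_n(f,m)=\nu(\Lambda_n,m)$.

**Lemma 4.1.** *There is $c(f)>0$ such that $\Delta(\Lambda_n)\sim c(f)\,n^{\kappa(f)}M(f)^n$.*

*Proof.* Give $E=\mathbb R[X]/(f)$ the Lebesgue measure of the basis $1,\dots,X^{d-1}$. The basis
$$1,\dots,X^{d-1},f,Xf,\dots,X^{n-d-1}f$$
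of $\mathbb R^n$ is triangular, with determinant $a^{n-d}$. Hence
$$\Delta(\Lambda_n)=|a|^{n-d}\operatorname{vol}(Y_n),\qquad Y_n=\sum_{j=0}^{n-1}\left[-\tfrac12,\tfrac12\right]X^j\subset E. \tag{5}$$

Identify a functional $u\in E^*$ with the real sequence $u(j)=u(X^j)$. These sequences are the solutions of the linear recurrence with characteristic polynomial $f$. Decompose $u=u_-+u_0+u_+$ according to the roots of modulus less than, equal to, and greater than $1$. The three parts behave as follows.

- The sequence $u_-(j)$ decays exponentially as $j\to+\infty$. This includes the contribution of a root $0$.
- The sequence $u_+$ extends to $\mathbb Z$ as an exponential polynomial, which decays exponentially as $j\to-\infty$.
- We have $u_0(j)=\sum_{|\lambda|=1}p_\lambda(j)\lambda^j$, for polynomials with $\deg p_\lambda<b_\lambda$ and $p_{\bar\lambda}=\overline{p_\lambda}$.

Define an automorphism $L_n$ of $E^*$ by
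$$(L_nu)(j)=u_-(j)+\frac1n\sum_{|\lambda|=1}p_\lambda(j/n)\lambda^j+u_+(j-n).$$
For $|\lambda|=1$, its complexification multiplies the sequence $j^k\lambda^j$ by $n^{-k-1}$. On the expanding part it is the $(-n)$th power of the shift. Therefore
$$|\det L_n|=n^{-\kappa(f)}\big(M(f)/|a|\big)^{-n}. \tag{6}$$

Let $G$ be the compact group obtained as the closure of $\{(\lambda^j)_{|\lambda|=1}:j\in\mathbb Z\}$, with Haar probability measure $d\omega$. We claim that
$$\sum_{j=0}^{n-1}|(L_nu)(j)|\longrightarrow
\|u\|:=\sum_{j\ge0}|u_-(j)|+\int_0^1\!\!\int_G\Big|\sum_{|\lambda|=1} p_\lambda(t)\omega_\lambda\Big|\,d\omega\,dt+\sum_{j<0}|u_+(j)|. \tag{7}$$

The middle term of $L_nu$ is uniformly $O(1/n)$ on $[0,n)$. So, up to errors of $\ell^1$-norm $o(1)$, the three terms are supported on the disjoint ranges $[0,\sqrt n)$, $[\sqrt n,n-\sqrt n)$ and $[n-\sqrt n,n)$. Their $\ell^1$-norms can thus be computed separately. The first and third converge to the two series in (7). For the middle term, divide $[0,1]$ into short fixed intervals on which the $p_\lambda$ are nearly constant. As $j/n$ runs through one such interval, the points $(\lambda^j)_\lambda$ become equidistributed in $G$, by Weyl's theorem. This gives the integral and proves (7).

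The seminorm $\|\cdot\|$ is a norm. Indeed, if $\|u\|=0$, then $u_-=u_+=0$, and $\sum_\lambda p_\lambda(t)\lambda^j=0$ for all $t\in[0,1]$ and $j\in\mathbb Z$. By Vandermonde's determinant, every $p_\lambda$ vanishes.

The left side of (7) is twice the support function of the convex body $L_n^*Y_n\subset E$. Pointwise convergence of support functions implies Hausdorff convergence, and hence convergence of volumes. The limit body has nonempty interior because $\|\cdot\|$ is a norm. So $|\det L_n|\operatorname{vol}(Y_n)$ has a finite positive limit. The lemma follows from (5) and (6). ∎

*Proof of Theorem 2.* The Gram–Schmidt length at the basis vector $X^jf$ is
$$\min\{\|Pf\|_2:\ P\in\mathbb R[X]\text{ monic of degree }j\}.$$
It does not depend on $n$, and it is at most $\|f\|_2$.

Szegő's theorem [GS, Chapter 3] states that the minimum of $\int_0^1|Pf|^2(e^{2\pi it})\,dt$, over monic $P$ of degree $j$, tends to
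$$\exp\int_0^1\log|f(e^{2\pi it})|^2\,dt=M(f)^2$$
as $j\to\infty$. Since $f$ is real, the minimum is attained at a real $P$. By Parseval's identity, the Gram–Schmidt lengths tend to $M(f)$.

If $m\ge\lfloor4M(f)\rfloor$, then $(m+1)/4>M(f)$. So the number of lengths exceeding $(m+1)/4$ is bounded independently of $n$. Lemma 3.1(a) with $R=\|f\|_1$, together with (2), gives $\nu_n(f,m)\asymp\Delta(\Lambda_n)$. Part 1 follows from Lemma 4.1.

For $m>4\|f\|_2$ and all $n>d$, inequalities (2) and (3) give
$$(m-4\|f\|_2)^d\,\Delta(\Lambda_n)\le\nu_n(f,m)\le m^d\,\Delta(\Lambda_n).$$
With Lemma 4.1 this proves part 2. ∎

*Proof of Theorem 1.* On $\mathbb Q[\phi]v_i$, the map $\phi$ has one Jordan block for each distinct root of $f_i$, of size equal to its multiplicity. Hence $\kappa(\phi)=\sum_i\kappa(f_i)$.

By Gauss's lemma, $P\in\mathbb Z[X]$ satisfies $P(\phi)v_i=0$ exactly when $P\in f_i\mathbb Z[X]$. Since the decomposition is direct, Theorem 2 gives
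$$|T_n(\phi,F_\phi)|=\prod_i\nu_n(f_i,\lfloor4M(f_i)\rfloor)\asymp n^{\kappa(\phi)}M(\phi)^n .$$
This proves the lower bound for every $F\supseteq F_\phi$.

Now let $F$ be any finite set. Multiplying $F$ by a positive integer does not change $|T_n(\phi,F)|$. We may therefore assume that each element of $F$ has the form $\sum_iP_i(\phi)v_i$, where $\deg P_i<N$ and the coefficients are integers in $[-q,q]$ for some integer $q$. Elements of $T_n(\phi,F)$ then have the same form, with degrees $<n+N$ and coefficients in $[-Nq,Nq]$. By (2) and Lemma 4.1,
$$|T_n(\phi,F)|\le\prod_i\nu_{n+N}(f_i,2Nq+1)=O\big(n^{\kappa(\phi)}M(\phi)^n\big).\qquad∎$$

## 5. Proof of Theorem 3

Write $g=g(I)$. For finite $S\subseteq\Gamma$, let $I_S=I\cap\mathbb Z^S$. Then $|T_S(D_qv)|=\nu(I_S,q)$.

We first note that
$$h(A)=\sup_qH(D_qv). \tag{8}$$
Indeed, the elements of a finite set $F\subseteq A$ have representatives supported in a common finite set $K$, with coefficients in some interval $[-q,q]$. Then $T_S(F)$ lies in a translate of $T_{SK}(D_{q'}v)$, where $q'=2q|K|+1$. So $|T_S(F)|\le (q')^{|SK\setminus S|}\,|T_S(D_{q'}v)|$, and the Følner property gives (8).

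**Step 1: $h(A)\ge\log g$.** The lattice $I_S$ has an echelon basis $b_1,\dots,b_k$, meaning that the elements $s_j=\max\operatorname{supp}b_j$ are strictly increasing. Left multiplication by $s_j^{-1}$ preserves $I$, the order and the $\ell^2$-norm. It sends $b_1,\dots,b_{j-1}$ into $I_<$, and it sends $b_j$ to an element whose support has maximum $1$. Hence every Gram–Schmidt length is at least $g$.

For $\sigma>0$ let $\rho(x)=\exp(-\pi\|x\|_2^2/\sigma^2)$, and put $\vartheta=\sum_{j\in\mathbb Z}\rho(jg)\ge1$. For $t\in\mathbb R$ and $\ell\ge g$, Poisson summation gives
$$\sum_{j\in\mathbb Z}\rho(t+j\ell)\le\sum_{j\in\mathbb Z}\rho(j\ell)\le\vartheta .$$

Write the points of a coset $x+I_S$ in an orthonormal basis extending the normalized Gram–Schmidt vectors. The coefficient of $b_i$ affects only the first $i$ coordinates, and it moves the $i$th in steps of length $\ell_i$. Summing over the coefficient of $b_1$, then of $b_2$, and so on, we get
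$$\sum_{y\in x+I_S}\rho(y)\le\vartheta^k\le\vartheta^{|S|}.$$
The set $\{-q,\dots,q\}^S$ meets exactly $\nu(I_S,2q+1)$ cosets. Therefore
$$\Big(\sum_{|j|\le q}\rho(j)\Big)^{|S|}\le|T_S(D_{2q+1}v)|\;\vartheta^{|S|}.$$
Letting $S$ run through the Følner sequence, and then $q\to\infty$, gives $e^{h(A)}\ge\vartheta^{-1}\sum_{j\in\mathbb Z}\rho(j)$. As $\sigma\to\infty$ we have $\sum_j\rho(j)\sim\sigma$ and $\vartheta\sim\sigma/g$. Hence $e^{h(A)}\ge g$.

**Step 2: a sublattice of $I_S$.** Fix $\ell>g$. Choose $x\in I$ with $\max\operatorname{supp}x=1$, and $y_1,\dots,y_p\in I_<$, such that
$$\operatorname{dist}(x,\operatorname{span}(y_1,\dots,y_p))<\ell .$$
Let $K$ be the union of the supports of these elements, and let $R$ be the largest of their $\ell^1$-norms.

Let $S$ run through the Følner sequence. Put $n=|S|$ and $S'=\{s:sK\subseteq S\}$. Then $S'\subseteq S$ and $n-|S'|=o(n)$. List the vectors
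$$sy_1,\ \dots,\ sy_p,\ sx\qquad(s\in S')$$
in increasing order of $s$, and delete each vector that lies in the real span of its predecessors. The remaining vectors form a basis of a lattice $\Lambda\subseteq I_S$, and each has $\ell^1$-norm at most $R$.

No vector $sx$ is deleted, because it is nonzero at $s$ and all its predecessors vanish there. Its Gram–Schmidt length is less than $\ell$, because the span of its predecessors contains $sy_1,\dots,sy_p$. Let $n-d$ be the rank of $\Lambda$, and let $J$ be the number of retained vectors $sy_i$. Then
$$d+J=n-|S'|=o(n).$$

**Step 3: the entropy is $\log g$, and it is attained.** We have $\det\Lambda\le\ell^nR^J$. For fixed $q$, inequalities (1) and (2) give
$$|T_S(D_qv)|\le\nu(\Lambda,q)\le q^d\binom nd\ell^nR^J=\ell^ne^{o(n)} .$$
By (8), $h(A)\le\log\ell$. Since $\ell>g$ was arbitrary, Step 1 now gives part 1.

If $m\ge\lfloor4g\rfloor$, we may take $\ell=(m+1)/4$ in Step 2. Reducing the inclusion of Lemma 3.1(b) modulo $I$ gives
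$$|T_S(D_qv)|\le C_2^{\,d+J}\,|T_S(D_mv)|=e^{o(n)}\,|T_S(D_mv)| .$$
Thus $H(D_qv)\le H(D_mv)$ for every $q$. By (8), $H(D_mv)=h(A)$.

**Step 4: arbitrary finite sets.** We use the lexicographic argument of [GMR]. Write $T_S=T_S(D_mv)$. For each element of $T_S$, choose its lexicographically least representation in $D_m^S$. Let $\mathcal R$ be the set of these representations.

For $V\subseteq S$, the restriction to $V$ of an element of $\mathcal R$ is the least representation of its own partial sum. Otherwise, replacing it would give a smaller representation of the full sum. So the projection of $\mathcal R$ to $D_m^V$ has at most $|T_V|$ elements.

Shearer's inequality [CGFS] says that if a family of subsets covers each point of $S$ at least $k$ times, then $|\mathcal R|^k$ is at most the product of the sizes of the corresponding projections. The sets $S\cap sU$, for $s\in SU^{-1}$, cover each point of $S$ exactly $|U|$ times. Also $|T_{S\cap sU}|\le|T_{sU}|=|T_U|$. Hence
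$$|T_S|^{|U|}\le|T_U|^{|SU^{-1}|}.$$
Along the Følner sequence $|SU^{-1}|/|S|\to1$. Therefore $\log|T_U|\ge|U|\,H(D_mv)$, which completes part 2.

**Step 5: several generators.** Let $A$ now be a module of finite entropy $h$, generated by $v_1,\dots,v_r$. Let $A_i$ be the submodule generated by $v_1,\dots,v_i$, and put $h_i=h(A_i/A_{i-1})$. Entropy is additive in short exact sequences of countable modules, by the addition formula of [Li] and duality. So $\sum_ih_i=h$.

Since $h(\mathbb Z\Gamma)=\infty$, each $A_i/A_{i-1}$ is the quotient of $\mathbb Z\Gamma$ by a nonzero left ideal. Put $m_i=\lfloor4e^{h_i}\rfloor$ and $F=\sum_iD_{m_i}v_i$, so that $|F|\le4^re^h$.

For finite sets $Y\subseteq A_{i-1}$ and $Y'\subseteq A_i$, the size of $Y+Y'$ is at least $|Y|$ times the size of the image of $Y'$ in $A_i/A_{i-1}$. Apply this successively to $T_S(F)=\sum_iT_S(D_{m_i}v_i)$ and use part 2. We obtain $H(F)\ge\sum_ih_i=h$. This proves part 3. ∎

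## 6. Lehmer's problem and the limits of the results

*Proof of Corollary 4.* Assume (a). Omit from $F_\phi$ the summands with $M(f_i)=1$, reading an empty sum as $\{0\}$. By Theorem 2, the remaining set still attains the entropy. Each remaining summand has at most $4M(f_i)\le M(f_i)^C$ elements, where $C=1+\log4/\log(1+\delta)$. This gives (b), and (b) clearly implies (c).

Suppose that (a) fails, and let $k\ge1$. There is a primitive irreducible polynomial $f$ with $1<M(f)\le2^{1/(k+1)}$. Let $L=\mathbb Q[X]/(f)$, and let $\phi$ be multiplication by $X$ on $L^{k+1}$. Then $M(\phi)=M(f)^{k+1}\le2$. A set $F$ of at most $k$ elements lies in an $L$-subspace of dimension $k$. By Theorem 1, $H(\phi,F)\le k\log M(f)<h(\phi)$. So (c) fails. ∎

**The counting bound $m\ge M$ is not always sufficient.** Let $f=(X-2)(2X-1)$, so that $M(f)=4$. Since $(X+1)f=(2X^3+2)-(3X^2+3X)$, we have $\nu_4(f,4)<4^4$. By submultiplicativity, the digits $D_4$ give growth rate strictly less than $4$.

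**Theorem 3(2) fails for general amenable groups.** Let $\Gamma=\mathbb Z\times\mathbb Z/k\mathbb Z$ act on $A=(\mathbb Z/2^k\mathbb Z)[X^{\pm1}]$, with the first factor acting by powers of $X$ and the second trivially. Take $v=1$. Then $h(A)=\log2$, while $H(D_mv)\le k^{-1}\log(km)$. So $D_mv$ can attain the entropy only if $m\ge2^k/k$.

Two questions are not settled here. One is the best constant in place of $4$. The other is whether $\nu_n(f,m)/(n^{\kappa(f)}M(f)^n)$ converges for each fixed $m\ge\lfloor4M(f)\rfloor$.

## References

[AS] E. Akbas and S. Sra, *Tighter bounds on Komlós discrepancy: existence and algorithmic results*, arXiv:2609.27172.

[Ba] A. S. Bandeira, *A simplification of the solution to the Komlós conjecture*, Randomstrasse 101 (blog), 21 September 2026.

[BL] H. J. Brascamp and E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation*, J. Funct. Anal. 22 (1976), 366–389.

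[BS] W. Banaszczyk and S. J. Szarek, *Lattice coverings and Gaussian measures of n-dimensional convex bodies*, Discrete Comput. Geom. 17 (1997), 283–286.

[BV] E. Breuillard and P. P. Varjú, *Entropy of Bernoulli convolutions and uniform exponential growth of linear groups*, J. Anal. Math. 140 (2020), 443–481; arXiv:1510.04043.

[CGFS] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, *Some intersection theorems for ordered sets and graphs*, J. Combin. Theory Ser. A 43 (1986), 23–37.

[Ga] A. M. Garsia, *Arithmetic properties of Bernoulli convolutions*, Trans. Amer. Math. Soc. 102 (1962), 409–432.

[GFL] S. Guo, E. X. Fang and J. Lu, *Vector balancing via directional total variation*, arXiv:2609.11189.

[GMR] K. Gyarmati, M. Matolcsi and I. Z. Ruzsa, *A superadditivity and submultiplicativity property for cardinalities of sumsets*, Combinatorica 30 (2010), 163–174.

[GS] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications*, University of California Press, 1958.

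[GV] A. Giordano Bruno and S. Virili, *Algebraic Yuzvinski Formula*, J. Algebra 423 (2015), 114–147.

[KL] D. Kerr and H. Li, *Ergodic Theory: Independence and Dichotomies*, Springer, 2016.

[Li] H. Li, *Compact group automorphisms, addition formulas and Fuglede–Kadison determinants*, Ann. of Math. 176 (2012), 303–347.

[LRR] B. Letwin, V. Reis and T. Rothvoss, *Strongly log-concave measures and lattices*, arXiv:2610.29238.

[LSW] D. Lind, K. Schmidt and T. Ward, *Mahler measure and entropy for commuting automorphisms of compact groups*, Invent. Math. 101 (1990), 593–629.

[LT] H. Li and A. Thom, *Entropy, determinants, and $L^2$-torsion*, J. Amer. Math. Soc. 27 (2014), 239–292.

[Pe] J. Peters, *Entropy on discrete abelian groups*, Adv. Math. 33 (1979), 1–13.

[PS] G. Pólya and G. Szegő, *Isoperimetric Inequalities in Mathematical Physics*, Princeton University Press, 1951.

[SV] G. Smirnov and R. Vershynin, *Discrepancy and Fisher information*, preprint, 2026.
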